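\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{exttheorem}{Theorem}
\renewcommand{\theexttheorem}{\Alph{exttheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\eps}{\varepsilon}
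\newcommand{\Id}{\mathrm{Id}}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\erf}{erf}

\title{Kolmogorov widths of the Rademacher chaos\\ and of lacunary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Rademacher chaos $\{r_ir_j\}_{1\le i<j\le m}$ is rigid in
$L_1$, which answers a question of Malykhin. Moreover, we find the order of all
its Kolmogorov widths: if $N=\binom m2$ and $\delta=1-n/N>0$, then
$d_n\asymp\sqrt\delta/\log(e/\delta)+N^{-1/2}$. The lower bound holds for every
orthonormal system in the span of the chaos.

Our second result determines which Khintchine-type inequalities force an
orthonormal system to be rigid. In $L_1$ the subgaussian inequality is
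sufficient, and no faster growth of the moments is. In $L_p$, $1<p<2$, the known
sufficient condition, lacunarity of order $p'$, cannot be replaced by lacunarity
of any smaller order.

Finally, the chaos is not rigid in the Hamming metric. The same construction
shows that all $m\times m$ matrices of rank one over $\F_2$ lie within distance
$o(m^2)$ of one subspace of dimension $o(m^2)$, which answers a question of
Natarajan Ramamoorthy and Rashtchian.
\end{abstract}

\section{Introduction and main results}

Consider $N$ orthonormal functions $f_1,\ldots,f_N$ on a probability space.
The error of their simultaneous $L_p$-approximation from an $n$-dimensional
space is measured by the Kolmogorov width and by its average version:
\begin{align*}
d_n(\{f_k\},L_p)&:=\inf_{\dim V\le n}\;\max_{1\le k\le N}\dist_{L_p}(f_k,V),\\
d_n^{\avg}(\{f_k\},L_p)&:=\inf_{\dim V\le n}\;\frac1N\sum_{k=1}^N\dist_{L_p}(f_k,V).
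\end{align*}
Throughout the paper we write
$$
\delta:=1-n/N.
$$
In $L_2$ the width $d_n$ equals $\sqrt\delta$ for every orthonormal system.
Following Malykhin~\cite{Malykhin2024}, we call a family of systems
\emph{rigid} in $L_p$ if $d_{cN}\ge c$ with a constant $c>0$ common to the
whole family. For $p<2$ orthogonality does not imply rigidity. The Walsh
system~\cite{Malykhin2022} and the trigonometric system~\cite{Sinai,Malykhin2026}
can be approximated with error $o(1)$ in dimension $o(N)$.

Two kinds of sufficient conditions are known. The first is lacunarity. Put
$$
\Lambda_q(\{f_k\}):=\sup_{|a|=1}\Bigl\|\sum_{k=1}^Na_kf_k\Bigr\|_q,
$$
where $|\cdot|$ is the Euclidean norm. For $1<p<2$, a bound on $\Lambda_{p'}$,
$1/p+1/p'=1$, implies rigidity in $L_p$; see~\cite{Malykhin2024,AstMal}. This
gives nothing for $p=1$. In that case rigidity was established for independent
and unconditional systems~\cite{Malykhin2024,MalRyutin} and for Sidon sets of
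characters~\cite{Malykhin2026}, that is, for systems that behave like $N$
independent signs.

The simplest system beyond these classes is the Rademacher chaos
$$
\mathcal R_m:=\{r_ir_j\colon 1\le i<j\le m\},
$$
where $r_1,r_2,\ldots$ are independent uniform signs;
see~\cite{AstashkinBook}. It satisfies $\Lambda_q\le q-1$ by Bonami's
inequality~\cite{Bonami}, but it is not a Sidon system, and its $N$ functions
depend on only about $\sqrt{2N}$ signs. Malykhin~\cite{Malykhin2026} asked how
much of independence is needed for rigidity in $L_1$ and, in particular, whether
the chaos is rigid. We show that it is, and we find the order of its widths for
all $n$.

\begin{theorem}[Widths of the chaos]
\label{thm:chaos}
Let $m\ge2$, $N=\binom m2$, and let $0\le n<N$ be an integer. Then, with
absolute constants,
$$
d_n(\mathcal R_m,L_1)\asymp\frac{\sqrt\delta}{\log(e/\delta)}+\frac1{\sqrt N}.
$$
\end{theorem}

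For every fixed $p\in(1,2]$ the order is $\sqrt\delta$ (see~\cite{AstMal}), so the
logarithm appears only at the endpoint. The lower bound is a particular case of
the following statement, in which the number of variables $m$ plays no role.

\begin{theorem}[Rigidity of quadratic systems]
\label{thm:lower}
Let $f_1,\ldots,f_N$ be any orthonormal system in $\Span\mathcal R_m$. Then, for
every integer $0\le n<N$,
\begin{equation}\label{eq:lower-avg}
d_n^{\avg}(\{f_k\},L_1)\ge\frac{\delta}{17}
\end{equation}
and
\begin{equation}\label{eq:lower-max}
d_n(\{f_k\},L_1)\ge
\max\left\{\frac{\sqrt\delta}{51\log(e/\delta)},\ \frac1{9\sqrt N}\right\}.
\end{equation}
Both bounds remain true for approximation by complex subspaces.
\end{theorem}

The order in~\eqref{eq:lower-avg} is sharp for every system, since the span of
$f_1,\ldots,f_n$ gives $d_n^{\avg}\le\delta$.

The idea of the proof is that the Hessians of orthonormal quadratic forms are
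orthonormal \emph{at every point}. Therefore the Euclidean lower bound can be
applied pointwise, and a weak-type inequality for second derivatives is enough
to return to $L_1$. We obtain this inequality, with a constant independent of
$m$, by the obstacle method of Ouyang, Spector and Stockdale~\cite{OSS}.

\paragraph{Lacunary systems.}
One might expect that the chaos is rigid just because it is very lacunary. This
is false. The next two theorems give the exact range in which lacunarity implies
rigidity.

\begin{theorem}[Lacunarity and rigidity in $L_1$]
\label{thm:lacunary-one}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a real orthonormal system satisfies $\Lambda_q\le B\sqrt q$ for all
$q\ge2$, then $d_n(\{f_k\},L_1)\ge c(B)>0$ for $n\le c(B)N$.
\item Let $\omega\colon[2,\infty)\to[1,\infty)$ tend to infinity, however slowly.
For every $\eps>0$ there is a real orthonormal system $f_1,\ldots,f_N$ such that
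$$
\Lambda_q(\{f_k\})\le C\omega(q)\sqrt q\quad\mbox{for all $q\ge2$},
\qquad
d_{\eps N}(\{f_k\},L_1)\le\eps,
$$
where $C$ is an absolute constant. For $\omega(q)=\sqrt q$ the functions $f_k$
can be chosen with values $\pm1$.
\end{enumerate}
\end{theorem}

Thus there are sign systems which satisfy the same moment inequalities as the
chaos, up to an absolute constant, and which are not rigid in $L_1$.

\begin{theorem}[Sharpness of the exponent $p'$]
\label{thm:lacunary-p}
Let $1<p<2$ and $2<q<p'$. For every $\eps>0$ there is an orthonormal system
$f_1,\ldots,f_N$ with values $\pm1$ such that $\Lambda_q(\{f_k\})\le Cq$ and
$d_{\eps N}(\{f_k\},L_p)\le\eps$.
\end{theorem}

\paragraph{The Hamming metric.}
Independent signs remain rigid even for convergence in
measure~\cite{Malykhin2024}. The chaos does not. We state this in matrix form.

\begin{theorem}[Rank-one matrices are not rigid]
\label{thm:hamming}
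Let $A$ be a finite subset of a field $\F$ and let $m\ge3$. Put
$$
\eps_m:=C(|A|)\left(\frac{\log\log m}{\log m}\right)^{1/4}.
$$
There is a linear subspace $U\subset\F^{m\times m}$ with $\dim U\le\eps_mm^2$ such
that every matrix $xy^{\mathsf T}$, $x\in\F^m$, $y\in A^m$, differs from some
element of $U$ in at most $\eps_mm^2$ entries.
\end{theorem}

Take $\F=\R$ and $x=y=(r_1,\ldots,r_m)$. We see that the functions of
$\mathcal R_m$ can be changed on sets of average measure $o(1)$ so that they span
a space of dimension $o(N)$.

The case $\F=A=\F_2$ was studied by Natarajan Ramamoorthy and
Rashtchian~\cite{RR}. They proved lower bounds for the rigidity of the set of
rank-one matrices and asked whether it lies within distance $o(m^2)$ of a subspace
of proportional dimension. Theorem~\ref{thm:hamming} gives a positive answer.
Equivalently, one can store $o(m^2)$ linear functions of a binary matrix $M$ so
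that every value $x^{\mathsf T}My$ is determined by them and by $o(m^2)$ entries
of $M$.

\paragraph{Consequences.}
Theorem~\ref{thm:lower} passes from signs to other independent variables and to
lacunary frequencies.

\begin{corollary}[Other chaoses]
\label{cor:other}
Let $\mathcal G$ be any set of $N$ pairs $i<j$. Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f_{ij}=\xi_i\xi_j$, where $\xi_i$ are independent real random variables,
$\E\xi_i=0$, $\E|\xi_i|\ge1$; or
\item $f_{ij}(x)=e^{2\pi\ii(k_i+k_j)x}$, $x\in[0,1]$, where $k_j$ are positive
integers and $k_{j+1}\ge3k_j$.
\end{enumerate}
Then $d_n^{\avg}(\{f_{ij}\}_{(i,j)\in\mathcal G},L_1)\ge\delta/68$ for $n<N$,
also for complex subspaces.
\end{corollary}

The dual form of~\eqref{eq:lower-avg} says that every large space of matrices
contains a bounded matrix of large cut norm.

\begin{corollary}[Spaces of matrices]
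\label{cor:cut}
Every $k$-dimensional subspace of $\R^{m\times m}$ contains a matrix $Z$ such that
$\max|Z_{ij}|\le1$ and $x^{\mathsf T}Zy\ge k/17$ for some $x,y\in\{-1,1\}^m$.
\end{corollary}

Coordinate subspaces show that the order $k$ is optimal. The result for the chaos
also determines the widths of the Rademacher system itself.

\begin{corollary}[Rademacher system]
\label{cor:rademacher}
For all integers $0\le n<N$,
$$
d_n(\{r_1,\ldots,r_N\},L_1)\asymp\sqrt{\frac{\delta}{\log(e/\delta)}}+\frac1{\sqrt N}.
$$
\end{corollary}

We do not know whether the chaoses of order three and higher are rigid in $L_1$.
Remark~\ref{rem:higher} explains why our method stops at order two.

Section~\ref{sec:lower} contains the lower bounds: Theorem~\ref{thm:lower} and
Theorem~\ref{thm:lacunary-one}(a). In Section~\ref{sec:upper} we approximate the
chaos and prove Theorems~\ref{thm:chaos} and~\ref{thm:hamming}. The non-rigid
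lacunary systems are constructed in Section~\ref{sec:lacunary}, and the
corollaries are derived in Section~\ref{sec:consequences}.

\section{Lower bounds and rigidity}
\label{sec:lower}

We will often use the following transposition, as in~\cite{Malykhin2024}.
Functions $g_1,\ldots,g_N$ span a space of dimension at most $n$ if and only if the
random vector $(g_1,\ldots,g_N)$ lies almost surely in a fixed subspace of
dimension at most $n$.

\subsection{A weak-type inequality}

Let $\T^m=(\R/2\pi\Z)^m$ carry the normalized Lebesgue measure $d\theta$. Put
$\mathcal A:=\Id-\Delta$ and
$$
\mathcal Hh:=\bigl(\partial_i\partial_j\mathcal A^{-1}h\bigr)_{1\le i<j\le m}.
$$
Since $\sum_{i<j}\nu_i^2\nu_j^2\le\frac12(1+|\nu|^2)^2$ for $\nu\in\Z^m$,
Parseval's identity gives
\begin{equation}\label{eq:hessian-l2}
\int_{\T^m}|\mathcal Hh|^2\,d\theta\le\tfrac12\|h\|_2^2.
\end{equation}

The decomposition used in the next lemma goes back to Brezis and
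Strauss~\cite{BrezisStrauss}. Its application to dimension-free weak-type
estimates is due to Ouyang, Spector and Stockdale~\cite{OSS}; for second-order
operators see~\cite{CCLZ,BSapplications}. We claim no novelty for the lemma and
give the proof of the version that we need.

\begin{lemma}[Weak type]
\label{lem:weak}
For every complex function $h\in L_2(\T^m)$,
$$
\int_{\T^m}\min\{1,|\mathcal Hh|^2\}\,d\theta\le\sqrt2\,\|h\|_1.
$$
\end{lemma}

\begin{proof}
Fix $\lambda>0$. The continuous convex functional
$\langle\mathcal A^{-1}(h-\varphi),h-\varphi\rangle$ attains its minimum on the
weakly compact convex set $\{\varphi\in L_2\colon|\varphi|\le\lambda\}$. Let
$\varphi$ be a minimizer and put
$$
v:=\mathcal A^{-1}(h-\varphi)\in W^2_2(\T^m),\qquad\Omega:=\{v\ne0\}.
$$
The minimality gives $\operatorname{Re}\langle v,\psi-\varphi\rangle\le0$ whenever
$|\psi|\le\lambda$. Hence $\varphi=\lambda v/|v|$ almost everywhere on $\Omega$.

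For $t>0$ let $\psi_t:=v/\sqrt{|v|^2+t}$. The map $z\mapsto z/\sqrt{|z|^2+t}$ is
the gradient of a smooth convex function on $\R^2$ with bounded Hessian. By the
chain rule, $\operatorname{Re}(\partial_jv\,\overline{\partial_j\psi_t})\ge0$.
Therefore
$$
\operatorname{Re}\langle h-\varphi,\psi_t\rangle
=\operatorname{Re}\langle v,\psi_t\rangle
+\sum_{j=1}^m\operatorname{Re}\langle\partial_jv,\partial_j\psi_t\rangle\ge0.
$$
Letting $t\to0$, we obtain
\begin{equation}\label{eq:omega}
\lambda|\Omega|\le\int_\Omega|h|\,d\theta.
\end{equation}

The gradient of a Sobolev function vanishes almost everywhere on its zero set
\cite[Lemma~7.7]{GT}. Applying this to $v$ and then to $\partial_jv$, we see that
all second derivatives of $v$ vanish almost everywhere outside $\Omega$. Thus
$h=\varphi$ and $\mathcal Hh=\mathcal H\varphi$ there. Together
with~\eqref{eq:omega} the first equality gives $\|\varphi\|_1\le\|h\|_1$, so that
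$\|\varphi\|_2^2\le\lambda\|h\|_1$. By the second equality
and~\eqref{eq:hessian-l2},
$$
\int_{\T^m}\min\{1,|\mathcal Hh|^2\}\,d\theta
\le|\Omega|+\tfrac12\|\varphi\|_2^2
\le\Bigl(\frac1\lambda+\frac\lambda2\Bigr)\|h\|_1.
$$
Take $\lambda=\sqrt2$.
\end{proof}

We move from the signs to the torus by means of Riesz products. For an integrable
complex function $h$ on the probability space of $r_1,\ldots,r_m$, define
$$
(\mathcal Th)(\theta):=\frac4{2\pi}\int_0^{2\pi}e^{2\ii s}\,
\E\Bigl[h\prod_{j=1}^m\bigl(1+r_j\cos(\theta_j-s)\bigr)\Bigr]\,ds.
$$
The product is nonnegative and its integral in $\theta$ equals one. Hence
$\|\mathcal Th\|_1\le4\|h\|_1$. For $h=r_ir_j$ the expectation equals
$\cos(\theta_i-s)\cos(\theta_j-s)$, so
$\mathcal T(r_ir_j)=e^{\ii(\theta_i+\theta_j)}$. Put
$$
\mathcal D:=-3\,\mathcal H\mathcal T.
$$
The function $\mathcal Dh$ is a vector-valued trigonometric polynomial, and its
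value at each point depends linearly on $h$.

\begin{lemma}[Pointwise orthogonality]
\label{lem:D}
If $f_1,\ldots,f_N\in\Span\mathcal R_m$ are orthonormal, then the vectors
$\mathcal Df_1(\theta),\ldots,\mathcal Df_N(\theta)$ are orthonormal for every
$\theta\in\T^m$. For every $h\in L_1$ and $t>0$,
\begin{equation}\label{eq:D-weak}
\int_{\T^m}\min\{1,|\mathcal Dh|^2\}\,d\theta\le17\|h\|_1,
\qquad
\bigl|\{|\mathcal Dh|>t\}\bigr|\le\frac{17\|h\|_1}{t}.
\end{equation}
\end{lemma}

\begin{proof}
The vector $\mathcal D(r_ir_j)(\theta)$ has one nonzero coordinate. It stands in
the position $(i,j)$ and equals $e^{\ii(\theta_i+\theta_j)}$. So
$f\mapsto\mathcal Df(\theta)$ is an isometry on $\Span\mathcal R_m\subset L_2$.
The first inequality in~\eqref{eq:D-weak} follows from Lemma~\ref{lem:weak},
because $3\cdot4\cdot\sqrt2<17$. The second follows from the first, applied to
$h/t$.
\end{proof}

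\subsection{Quadratic systems}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g_1,\ldots,g_N$ lie in a complex subspace of $L_1$ of dimension at most $n$.
Put $h_k:=f_k-g_k$ and $\eps:=\max_k\|h_k\|_1$. For a fixed $\theta\in\T^m$ write
$$
e_k:=\mathcal Df_k(\theta),\qquad u_k:=\mathcal Dh_k(\theta).
$$

The vectors $e_k-u_k=\mathcal Dg_k(\theta)$ span a space $W$ of dimension at most
$n$. Since the $e_k$ are orthonormal, Bessel's inequality gives
$$
N-n\le\sum_{k=1}^N\dist(e_k,W)^2\le\sum_{k=1}^N\min\{1,|u_k|^2\}.
$$
Integrating in $\theta$ and using~\eqref{eq:D-weak}, we get
$N-n\le17\sum_k\|h_k\|_1$. This proves~\eqref{eq:lower-avg}.

To prove~\eqref{eq:lower-max}, choose a subspace $L\subset\C^N$ of dimension
exactly $N-n$ such that $\sum_ka_kg_k=0$ for all $a\in L$. Let $p_1,\ldots,p_N$ be
the diagonal entries of the orthogonal projection onto $L$. They do not depend on
$\theta$, and $\sum_kp_k=\delta N$.

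Fix $\theta$ again. Let $S:=\{k\colon\sqrt{p_k}\,|u_k|>1\}$ and let $\Pi$ be the
orthogonal projection onto
$$
\{a\in L\colon a_k=0\mbox{ for all }k\in S\}.
$$
Then $\tr\Pi\ge N-n-|S|$, $\Pi_{kk}\le p_k$ for all $k$, and $\Pi_{kk}=0$ for
$k\in S$. The columns of $\Pi$ belong to $L$, so
$\sum_k\Pi_{kl}e_k=\sum_k\Pi_{kl}u_k$ for every $l$. Take the inner product with
$e_l$ and sum over $l$. Since $\sum_l|\Pi_{kl}|^2=\Pi_{kk}$, the Cauchy--Schwarz
and Bessel inequalities give
$$
\tr\Pi=\sum_{k,l}\Pi_{kl}\langle u_k,e_l\rangle
\le\sum_k\sqrt{\Pi_{kk}}\,|u_k|
\le\sum_{k\notin S}\sqrt{p_k}\,|u_k|.
$$
Therefore, at every point $\theta$,
\begin{equation}\label{eq:pointwise-trace}
N-n\le\sum_{k=1}^N\min\{1,\sqrt{p_k}\,|u_k|\}.
\end{equation}

Put $\Phi(s):=\int_0^1\min\{1,s/t\}\,dt$. This function is concave and
nondecreasing, and $\Phi(s)=s\log(e/s)$ for $0<s\le1$. By the second inequality
in~\eqref{eq:D-weak}, the integral of the $k$th term
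in~\eqref{eq:pointwise-trace} is at most $\Phi(17\eps\sqrt{p_k})$. The mean of the
numbers $\sqrt{p_k}$ is at most $\sqrt\delta$, so Jensen's inequality gives
$$
\delta\le\Phi(17\eps\sqrt\delta).
$$
Let $\lambda:=\log(e/\delta)\ge1$. We have
$$
\Phi\Bigl(\frac\delta{3\lambda}\Bigr)
=\frac{\delta}{3\lambda}\bigl(\lambda+\log(3\lambda)\bigr)<\delta.
$$
Hence $17\eps\sqrt\delta\ge\delta/(3\lambda)$, which is the first bound
in~\eqref{eq:lower-max}.

Finally, take $a\in L$ with $|a|=1$ and put $f:=\sum_ka_kf_k=\sum_ka_kh_k$.
Bonami's inequality $\|f\|_4\le3\|f\|_2$ and H\"older's inequality give
$1=\|f\|_2\le9\|f\|_1\le9\eps\sqrt N$.
\end{proof}

\subsection{Subgaussian systems}

Here we use a union bound over the possible sets of badly approximated
coordinates, as Malykhin did for independent functions in~\cite{Malykhin2024}.

\begin{proof}[Proof of Theorem~\ref{thm:lacunary-one}\textup{(a)}]
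Consider the random vector $f=(f_1,\ldots,f_N)$. The moment assumption gives
$\E e^{\langle a,f\rangle}\le2e^{CB^2|a|^2}$ for all $a\in\R^N$. Let $P_W$ be the
orthogonal projection onto a fixed subspace $W$ and let $\gamma$ be an independent
standard Gaussian vector. For $\beta:=1/(8CB^2)$ we obtain
\begin{equation}\label{eq:subgaussian}
\E e^{\beta|P_Wf|^2}
=\E e^{\sqrt{2\beta}\langle P_W\gamma,f\rangle}
\le2\,\E e^{|P_W\gamma|^2/4}
\le2^{1+\dim W}.
\end{equation}

Suppose that $\|f_k-g_k\|_1\le\eps<1$, where the vector $g$ lies in a subspace
$V\subset\R^N$ of dimension $n$. For $S\subset\{1,\ldots,N\}$ put $W_S:=V+\R^S$.
The random set $S^*:=\{k\colon|f_k-g_k|>1\}$ satisfies $\E|S^*|\le\eps N$, and
$$
\dist(f,W_{S^*})^2\le\sum_{k\notin S^*}|f_k-g_k|^2\le\sum_{k=1}^N|f_k-g_k|.
$$
Thus $\E|P_{W_{S^*}}f|^2\ge(1-\eps)N$. On the other hand,
by~\eqref{eq:subgaussian},
$$
\E\Bigl[(\eps/2)^{|S^*|}\exp\bigl(\beta|P_{W_{S^*}}f|^2\bigr)\Bigr]
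\le\sum_S(\eps/2)^{|S|}\,2^{1+n+|S|}=2^{n+1}(1+\eps)^N.
$$
Take logarithms and apply Jensen's inequality:
$$
\beta(1-\eps)N\le n+1+\eps N\log(2e/\eps).
$$
If $1\le n\le\beta N/8$, this implies $\eps\ge c(B)$. For $n=0$ it suffices to
note that $\|f_k\|_1\ge\|f_k\|_4^{-2}\ge(2B)^{-2}$.
\end{proof}

\section{Approximation of the chaos}
\label{sec:upper}

\subsection{The upper bound in $L_1$}

We first remove about $\log b$ dimensions from a system of $b$ signs at the cost
of an error $O(b^{-1/2})$. Then we take tensor squares of this approximation.

\begin{lemma}[Linear block]
\label{lem:block}
Let $B\ge32$ and $s:=\lfloor\log_{32}B\rfloor$. There are an integer
$b\in[B/2,B]$, a subspace $W\subset\R^b$ of codimension $s$, and a map
$h\colon\{-1,1\}^b\to\R^b$ such that $x-h(x)\in W$ for all $x$ and, for uniformly
distributed $x$,
$$
\E|h_i(x)|\le4b^{-1/2},\qquad i=1,\ldots,b.
$$
\end{lemma}

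\begin{proof}
Let $\xi\in\Z^s$ have the coordinates $\lceil(s/j)^{1/4}\rceil$, $j=1,\ldots,s$.
Then $|\xi|^2\le8s$ and $\|\xi\|_{\ell_1}\le3s$. Let $O$ be the orbit of $\xi$
under signed permutations of the coordinates. Counting the integer points in the
$\ell_1$-ball, we get $|O|\le2^s\binom{4s}s\le32^s\le B$.

If $\|v\|_{\ell_4}\le s^{1/4}$, then the $j$th largest of the numbers
$|v_1|,\ldots,|v_s|$ is at most $(s/j)^{1/4}$. So $v$ lies in a box with vertices
in $O$, and hence in the convex hull of $O$.

Let $b$ be the largest multiple of $|O|$ not exceeding $B$. Form a list
$\xi^{(1)},\ldots,\xi^{(b)}$ in which all points of $O$ occur equally often, and
put
$$
\Xi x:=\sum_{i=1}^bx_i\xi^{(i)},\qquad W:=\ker\Xi.
$$
The map $\Xi$ is onto $\R^s$. By the previous paragraph, for each $x$ there is a
vector $h(x)$ with
\begin{equation}\label{eq:block}
\Xi h(x)=\Xi x,\qquad\|h(x)\|_{\ell_1}\le s^{-1/4}\|\Xi x\|_{\ell_4}.
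\end{equation}
Signed permutations of $\R^s$, together with permutations of the copies of $O$,
form a group acting transitively on the list. Replace $h(x)$ by the average of
$\pi^{-1}h(\pi x)$ over this group. This preserves~\eqref{eq:block} and makes all
the numbers $\E|h_i(x)|$ equal.

Each coordinate of $\Xi x$ is a Rademacher sum with variance
$b|\xi|^2/s\le8b$, so its fourth moment is at most $3(8b)^2$.
By~\eqref{eq:block}, $\sum_i\E|h_i(x)|\le3^{1/4}\sqrt{8b}\le4\sqrt b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
The lower bound is contained in~\eqref{eq:lower-max}. For the upper bound let
$32\le B\le m/2$, apply Lemma~\ref{lem:block}, and select $\lfloor m/b\rfloor$
disjoint groups of $b$ signs. For any two of these groups, $x$ and $y$, we have
$$
x\otimes y-h(x)\otimes h(y)\in W\otimes\R^b+\R^b\otimes W.
$$
The subspace on the right has codimension $s^2$, and
$\E|h_i(x)h_j(y)|\le16/b\le32/B$. Approximate the functions $x_iy_j$ in this way
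for every pair of groups, and leave the other functions of the chaos unchanged.
The number of pairs is at least $N/(8B^2)$. Therefore, with an absolute constant
$c>0$,
\begin{equation}\label{eq:upper-B}
d_n(\mathcal R_m,L_1)\le\frac{32}B
\quad\mbox{whenever}\quad
\delta\le c\Bigl(\frac{\log B}B\Bigr)^2.
\end{equation}

Put $t:=\sqrt{c/\delta}$ and $B:=\min\{m/2,\,t\log t\}$. If $B\ge32$, then $t>e$
and $B/\log B\le t$. So~\eqref{eq:upper-B} applies and gives
$$
d_n(\mathcal R_m,L_1)\lesssim\frac1{t\log t}+\frac1m
\lesssim\frac{\sqrt\delta}{\log(e/\delta)}+\frac1{\sqrt N}.
$$
If $B<32$, then $m$ or $1/\delta$ is bounded by an absolute constant, and the
estimate $d_n\le1$ suffices.
\end{proof}

\begin{remark}[Higher orders]
\label{rem:higher}
Apply the $d$th tensor power of the construction in Lemma~\ref{lem:block} to the
$b^d$ products of signs taken from $d$ independent groups. We get
$\delta=(s/b)^d$ and the error
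$$
4^db^{-d/2}\asymp_d\sqrt\delta\,\log^{-d/2}(e/\delta).
$$
Hence~\eqref{eq:lower-max} fails for the chaos of order $d\ge3$, whatever the
constants are. In particular, no operator with the properties of
Lemma~\ref{lem:D} exists for these orders. This agrees with the failure of the
weak type $(1,1)$ for Gaussian Riesz transforms of order at least
three~\cite{ForzaniScotto}. It does not exclude rigidity for fixed $\delta$.
\end{remark}

\subsection{Approximation in the Hamming metric}

We use one short list of linear combinations to serve all possible vectors $y$ at
once. For a given $y$, the contributions of the other vectors fall into a small
set of rows. This principle underlies zigzag codes~\cite{Zigzag} and coded
caching~\cite{Caching}. The use of shifts along almost orthogonal vectors comes
from the construction of induced matchings by Fischer et al.~\cite{Fischer}.

\begin{proof}[Proof of Theorem~\ref{thm:hamming}]
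We may assume that $|A|\ge2$ and that $m$ is large. For an integer $k\ge3$ put
$$
b:=k^2,\qquad L:=\lceil5k^4\log|A|\rceil,\qquad G:=(\Z/kL\Z)^L.
$$
There are vectors $a_y\in\{-1,1\}^L$, $y\in A^b$, such that
\begin{equation}\label{eq:almost-orthogonal}
|\langle a_y,a_{y'}\rangle|\le L/k\quad\mbox{for }y\ne y'.
\end{equation}
Indeed, by Hoeffding's inequality a random choice fails with probability at most
$|A|^{2b}e^{-L/(2k^2)}<1$.

First we consider matrices with $b$ columns and with rows indexed by $G$. Let
$U_0$ consist of the matrices with the rows
\begin{equation}\label{eq:rows}
v(u)=\sum_{y'\in A^b}\ \sum_{s=0}^{k-1}\varphi_s(u-sa_{y'})\,y',\qquad u\in G,
\end{equation}
where $\varphi_0,\ldots,\varphi_{k-1}\colon G\to\F$ are arbitrary functions. Then
$\dim U_0\le k|G|=b|G|/k$.

Let $x\in\F^G$ and $y\in A^b$. The map $\tau(u):=\langle a_y,u\rangle$ is a
homomorphism of $G$ onto $\Z/kL\Z$, and $\tau(a_y)=L$. Put
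$$
\varphi_s(u):=
\begin{cases}
x(u+sa_y),&\mbox{if }\tau(u)\in\{0,\ldots,L-1\},\\
0,&\mbox{otherwise}.
\end{cases}
$$
For each $u$ there is exactly one $s$ with $\tau(u)-sL\in\{0,\ldots,L-1\}$. So the
terms of~\eqref{eq:rows} with $y'=y$ add up to $x(u)y$.
By~\eqref{eq:almost-orthogonal}, all terms with $y'\ne y$ vanish unless
$\tau(u)\in\{-L,\ldots,2L-1\}$. Thus $v$ coincides with $xy^{\mathsf T}$ outside a
set of $3|G|/k$ rows.

Now take the largest $k$ with $k|G|\le m$. Since $\log|G|\le C(|A|)k^4\log k$, we
have $k\ge c(|A|)(\log m/\log\log m)^{1/4}$. Tile an $m\times m$ matrix by blocks
of size $|G|\times b$, leaving at most $2m^2/k$ entries uncovered. Let $U$ be the
direct sum of the spaces $U_0$ over the blocks. Then $\dim U\le m^2/k$, and every
matrix $xy^{\mathsf T}$ differs from an element of $U$ in at most $5m^2/k$
entries.
\end{proof}

\section{Non-rigid lacunary systems}
\label{sec:lacunary}

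Theorems~\ref{thm:lacunary-one}(b) and~\ref{thm:lacunary-p} come from one
construction.

\begin{proposition}
\label{prop:construction}
Let $K\ge2$, $t\ge1$, $\ell\ge1$ and $w\ge64K^3$ be integers. There is a real
orthonormal system $f_1,\ldots,f_N$ such that
\begin{equation}\label{eq:construction-width}
d_{N/K}(\{f_k\},L_p)\le2t^{1-2/p}w^{1-1/p}+\frac1K,\qquad1\le p\le2,
\end{equation}
and, for all $q\ge2$,
\begin{equation}\label{eq:construction-moments}
\Lambda_q(\{f_k\})\le C\sqrt q\,\Bigl(1+\sqrt K\,t^{1-2/q}w^{-1/q}
+\min\bigl\{\sqrt{q/\ell},\ tw\sqrt K\bigr\}\Bigr).
\end{equation}
If $\ell=1$, then all the functions take the values $\pm1$.
\end{proposition}

Let us describe the plan. The functions will be indexed by one part $X$ of a
bipartite graph, and a spanning set of the approximating space by the other part
$Y$, with $|X|=K|Y|$. Each vertex $y$ carries a random sign supported on a rare
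event $T_y$. For each $x$ we add up these functions over the neighbours of $x$.
The events are arranged so that they all contain one rare event $T_x$ and cover
the rest of the space evenly. The sum is then of unit size outside $T_x$, and its
peak on $T_x$ has a small $L_1$-norm. We cut off the peaks. For different
neighbours of $y$ the remaining parts of $T_y$ are independent, and this makes the
new functions almost orthogonal. To control the higher moments we pass to a
covering graph which behaves like a tree.

\subsection{A system of events}

Put
$$
D:=t^2w^2,\qquad R:=K\ell D,\qquad\mu:=\frac w{w-1+D}\le\frac wD=\frac1{t^2w}.
$$

\begin{lemma}[Events on a graph]
\label{lem:events}
There are a finite simple bipartite graph with parts $X,Y$, a finite probability
space $\mathcal U$, and events $T_x,T_y\subset\mathcal U$, $x\in X$, $y\in Y$, with
the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
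\item All degrees in $X$ equal $\ell D$ and all degrees in $Y$ equal $R$; thus
$|X|=K|Y|$.
\item $\PP(T_y)=\mu$, and $T_x\subset T_y$ whenever $x\sim y$. We denote
$A_{xy}:=T_y\setminus T_x$.
\item For each $x$, every point outside $T_x$ belongs to exactly $\ell$ of the
events $A_{xy}$, $y\sim x$.
\item For each $y$, conditionally on $T_y$, the events $A_{xy}$, $x\sim y$, are
independent and have probability $1/w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a set of $(w-1+D)w^{R-1}$ points with the uniform measure.
Split it into a set $T$ of size $(w-1)w^{R-1}$ and $D$ sets of size $w^{R-1}$. Let
$A_1,\ldots,A_{\ell D}$ be the list of these $D$ sets, each repeated $\ell$ times.

Choose also a subset $T'$ of size $w^R$ and identify it with $\{1,\ldots,w\}^R$.
Label the $R$ coordinates by the pairs $(\kappa,i)$, $1\le\kappa\le K$,
$1\le i\le\ell D$, and let $B_{\kappa,i}\subset T'$ be the set where the coordinate
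$(\kappa,i)$ equals $1$. Fix permutations $\sigma_{\kappa,i}$ of $\mathcal U$ which
map $B_{\kappa,i}$ onto $A_i$ and $T'\setminus B_{\kappa,i}$ onto $T$.

Let $Y$ be the group of all permutations of $\mathcal U$ and let
$X:=Y\times\{1,\ldots,K\}$. Join $x=(\pi,\kappa)$ to the vertices
$y=\pi\sigma_{\kappa,i}$, $1\le i\le\ell D$. Put $T_x:=\pi(T)$ and $T_y:=y(T')$.
On such an edge we have $T_x\subset T_y$ and
$$
A_{xy}=\pi(A_i)=y(B_{\kappa,i}).
$$
The last expression determines $i$, so there are no multiple edges. Every $y$ has
exactly one edge with each label $(\kappa,i)$. The properties (i)--(iv) follow.
\end{proof}

Recall that a \emph{cover} of a graph is a graph mapped onto it so that the
neighbours of each vertex are mapped bijectively onto the neighbours of its image.
Events and vectors attached to the original graph are lifted along this map. The
properties (i)--(iv) hold for every finite cover.

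\subsection{Signed covers}

We need the following consequence of a theorem of Bordenave and
Collins~\cite[Theorem~4]{BordenaveCollins}. Let $\lambda_1,\ldots,\lambda_k$ be the
left shifts by the generators on $\ell_2$ of the free group of rank $k$.

\begin{exttheorem}
\label{thm:BC}
Let $a_1,\ldots,a_k$ be fixed matrices of the same size and let $\eps>0$. Let
$S_1,\ldots,S_k$ be independent uniformly distributed permutation matrices of order
$M$, and let $U_i$ be the restriction of $S_i\otimes S_i$ to antisymmetric tensors.
Then, with probability tending to one as $M\to\infty$,
$$
\Bigl\|\sum_{i=1}^ka_i\otimes U_i\Bigr\|
\le\Bigl\|\sum_{i=1}^ka_i\otimes\lambda_i\Bigr\|+\eps.
$$
\end{exttheorem}

In~\cite{BordenaveCollins} the bound is proved for self-adjoint sums, on the
orthogonal complement of two invariant symmetric tensors. This complement contains
all antisymmetric tensors, and an arbitrary sum reduces to a self-adjoint one by
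the usual $2\times2$ dilation. Note that $U_i$ is a signed permutation matrix in
the basis $e_j\wedge e_{j'}$, $j<j'$.

For a family $\psi=(\psi_{xy})$ of vectors in a real Hilbert space, indexed by the
edges of a bipartite graph, put
$$
\alpha(\psi):=\max_x\Bigl(\sum_{y\sim x}|\psi_{xy}|^2\Bigr)^{1/2},
\qquad
\beta(\psi):=\max_y\ \max_{|a|=1}\Bigl|\sum_{x\sim y}a_x\psi_{xy}\Bigr|.
$$

\begin{lemma}[Signed cover]
\label{lem:cover}
Every finite simple bipartite graph has a finite cover with signs
$s_{xy}=\pm1$ on its edges such that, for every family $\psi$ lifted from the
original graph and all real coefficients $a_x$,
\begin{equation}\label{eq:cover}
\Bigl(\sum_y\Bigl|\sum_{x\sim y}s_{xy}a_x\psi_{xy}\Bigr|^2\Bigr)^{1/2}
\le2\bigl(\alpha(\psi)+\beta(\psi)\bigr)|a|.
\end{equation}
Here $x$ and $y$ run over the vertices of the cover.
\end{lemma}

\begin{proof}
Let $k$ be the number of edges. We may assume that all $\psi_{xy}$ lie in $\R^k$.
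Given orthogonal operators $U=(U_{xy})$ on a Hilbert space $H$, define
$$
\Psi_U\colon H^X\to(\R^k\otimes H)^Y,\qquad
(\Psi_Ua)_y:=\sum_{x\sim y}\psi_{xy}\otimes U_{xy}a_x.
$$
If the $U_{xy}$ are signed permutation matrices, they define a signed cover, and
the left side of~\eqref{eq:cover} is $|\Psi_Ua|$.

First let the $U_{xy}$ be the shifts by distinct free generators. The
corresponding infinite cover is a forest, since a walk without backtracking gives
a nonempty reduced word. Root each tree at a vertex lying over $X$. In the sum over
$x\sim y$, separate the parent of $y$ from its children. The parents contribute an
operator of norm at most $\alpha(\psi)$. The children contribute an operator of
norm at most $\beta(\psi)$, since different vertices have disjoint sets of
children. Hence in this case $\|\Psi_U\|\le\alpha(\psi)+\beta(\psi)$.

The function $\alpha+\beta$ is a norm on the finite-dimensional space of families
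$\psi$. Take a finite $1/4$-net in its unit sphere. By Theorem~\ref{thm:BC}, there
are signed permutation matrices $U$ such that $\|\Psi_U\|\le3/2$ for all $\psi$ in
the net. Since $\Psi_U$ is linear in $\psi$, we get $\|\Psi_U\|\le2$ on the whole
sphere.
\end{proof}

\subsection{Construction of the system}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Apply Lemma~\ref{lem:cover} to the graph of Lemma~\ref{lem:events}. From now on $X$
and $Y$ denote the parts of the cover, and $N:=|X|$. Let $\zeta_x$, $x\in X$, and
$\eta_y$, $y\in Y$, be independent uniform signs, independent also of the point
of $\mathcal U$. Define
$$
g_x:=\frac1{\sqrt\ell}\sum_{y\sim x}s_{xy}\eta_y\1_{T_y},
\qquad
\varphi_x:=\zeta_x\1_{T_x}+\frac1{\sqrt\ell}\sum_{y\sim x}s_{xy}\eta_y\1_{A_{xy}}.
$$
By (iii), $\E\varphi_x^2=1$, and $\varphi_x=\pm1$ if $\ell=1$.

\emph{Approximation.}
The functions $g_x$ lie in the span of the $N/K$ functions $\eta_y\1_{T_y}$. Since
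$$
\varphi_x-g_x=\1_{T_x}\Bigl(\zeta_x-\frac1{\sqrt\ell}\sum_{y\sim x}s_{xy}\eta_y\Bigr),
$$
for $1\le p\le2$ we have
\begin{equation}\label{eq:phi-error}
\|\varphi_x-g_x\|_p\le\mu^{1/p}\sqrt{1+D}\le2t^{1-2/p}w^{1-1/p}.
\end{equation}

\emph{Moments.}
Let $|a|=1$ and $q\ge2$. Khintchine's inequality in the signs $\zeta,\eta$ gives
\begin{equation}\label{eq:khintchine}
\Bigl\|\sum_xa_x\varphi_x\Bigr\|_q\le\sqrt q\,(1+\|\sigma\|_q),
\qquad
\sigma^2:=\frac1\ell\sum_y\Bigl(\sum_{x\sim y}s_{xy}a_x\1_{A_{xy}}\Bigr)^2.
\end{equation}
Choose a function $\rho\ge0$ on $\mathcal U$ with $\|\rho\|_{(q/2)'}=1$ and
$\|\sigma\|_q^2=\E\rho\sigma^2$. We apply~\eqref{eq:cover} to the vectors
$\psi_{xy}:=\sqrt\rho\,\1_{A_{xy}}\in L_2(\mathcal U)$. By (iii),
$\alpha(\psi)^2\le\ell\,\E\rho\le\ell$.

To estimate $\beta(\psi)$, fix $y$ and a unit vector $(c_x)_{x\sim y}$. The sum
$\sum_xc_x\1_{A_{xy}}$ vanishes outside $T_y$. By (iv), conditionally on $T_y$ its
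mean is at most $\sqrt R/w$ in modulus. Its deviation from this mean is bounded by
$\sqrt R$, and has $L_q$-norm at most $C\sqrt q$ by Hoeffding's inequality.
H\"older's inequality now gives
$$
\beta(\psi)\le\mu^{1/q}\frac{\sqrt R}w+\min\{C\sqrt q,\sqrt R\}.
$$
Since $\sqrt{R/\ell}=tw\sqrt K$, we obtain
$$
\|\sigma\|_q\le\frac{2(\alpha(\psi)+\beta(\psi))}{\sqrt\ell}
\lesssim1+\sqrt K\,t^{1-2/q}w^{-1/q}+\min\bigl\{\sqrt{q/\ell},\ tw\sqrt K\bigr\}.
$$
By~\eqref{eq:khintchine}, the system $\{\varphi_x\}$
satisfies~\eqref{eq:construction-moments}.

\emph{The Gram matrix.}
Let $S=(s_{xy})$ be the signed $X\times Y$ adjacency matrix. The
inequality~\eqref{eq:cover} with $\psi\equiv1$ gives
$\|S\|\le2(\sqrt{\ell D}+\sqrt R)\le4\sqrt R$. For distinct neighbours $x,x'$ of
$y$ we have $\PP(A_{xy}\cap A_{x'y})=\mu/w^2$. Hence the Gram matrix of
$\{\varphi_x\}$ equals $\Id+Q$, where $Q$ has zero diagonal and
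$$
Q=\frac\mu{\ell w^2}\bigl(SS^{\mathsf T}-\ell D\,\Id\bigr),
\qquad
\|Q\|\le\frac{16\mu R}{\ell w^2}\le\frac{16K}w\le\frac1{4K^2}.
$$

\emph{Orthogonalization.}
We cancel $Q$ on an additional set of measure $K^{-2}$, using Krivine's
device~\cite{Krivine} to produce signs with prescribed correlations. Put
$Q':=-(K^2-1)Q$, so that $\|Q'\|\le1/4$, and let
$$
\Sigma:=\Id+\bigl(\sin(\tfrac\pi2Q'_{xx'})\bigr)_{x,x'\in X}.
$$
The operator norm is submultiplicative for the entrywise product. So the power
series of the sine gives $\|\Sigma-\Id\|\le\sinh(\pi/8)<1/2$. Let $\gamma$ be a
centered Gaussian vector with covariance $\Sigma$ and put $\chi_x:=\sign\gamma_x$.
Since $\E\chi_x\chi_{x'}=\frac2\pi\arcsin\Sigma_{xx'}$, the Gram matrix of
$\{\chi_x\}$ is $\Id+Q'$.

Moreover, $\Lambda_q(\{\chi_x\})\le C\sqrt q$. Indeed, write
$\gamma=\gamma'+\gamma''$ with independent Gaussian summands, where $\gamma''$ has
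covariance $\frac12\Id$ and $\gamma'$ has covariance at most $\Id$. Given $\gamma'$,
the signs $\chi_x$ are independent with means $\erf(\gamma'_x)$. Hoeffding's
inequality applies to $\sum_xa_x(\chi_x-\erf(\gamma'_x))$. The function $\erf$ is
odd and Lipschitz, so Gaussian concentration applies to $\sum_xa_x\erf(\gamma'_x)$.

Take the disjoint union of the two probability spaces with the weights $1-K^{-2}$
and $K^{-2}$. Put $f_x:=\varphi_x$ on the first and $f_x:=\chi_x$ on the second.
The Gram matrix of this system is
$$
(1-K^{-2})(\Id+Q)+K^{-2}(\Id+Q')=\Id,
$$
and~\eqref{eq:construction-moments} still holds. Extend $g_x$ by zero to the second
space. This adds at most $K^{-2/p}\le1/K$ to the error~\eqref{eq:phi-error}, which
proves~\eqref{eq:construction-width}.
\end{proof}

\subsection{The choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:lacunary-one}\textup{(b)}]
Take $t=K\ge\max\{2,3/\eps\}$. For $p=1$ the right side
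of~\eqref{eq:construction-width} equals $3/K\le\eps$, whatever $w$ and $\ell$ are.
Since $\omega\ge1$ and $\omega(q)\to\infty$, we can choose $w\ge64K^3$ so large
that
$$
K^{3/2}w^{-1/q}\le\omega(q)\quad\mbox{for all }q\ge2.
$$
For the same reason we can then choose $\ell$ so large that
$$
\min\bigl\{\sqrt{q/\ell},\ tw\sqrt K\bigr\}\le\omega(q)\quad\mbox{for all }q\ge2.
$$
Now~\eqref{eq:construction-moments} gives $\Lambda_q\le3C\omega(q)\sqrt q$. If
$\omega(q)=\sqrt q$, the choice $\ell=1$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lacunary-p}]
Take $K\ge\max\{2,2/\eps\}$, $\ell=1$ and $w:=\lceil K^{q/2}t^{q-2}\rceil$. Then
$w\ge64K^3$ for large $t$, and~\eqref{eq:construction-moments} gives
$\Lambda_q\lesssim q$. Since $q<p'$,
$$
t^{1-2/p}w^{1-1/p}=\bigl(w/t^{p'-2}\bigr)^{1/p'}\to0\quad\mbox{as }t\to\infty.
$$
So the right side of~\eqref{eq:construction-width} is at most $\eps$ for large $t$.
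\end{proof}

\section{Consequences}
\label{sec:consequences}

\subsection{Independent variables and lacunary frequencies}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
Let $m$ be the largest index occurring in $\mathcal G$. In the cases (i) and (ii)
put, respectively,
$$
\psi_j:=\frac{\sign\xi_j-\E\sign\xi_j}{2\,\E|\xi_j|},
\qquad
\psi_j(x):=\cos2\pi k_jx.
$$
Consider the operator
$$
h\longmapsto\int h\prod_{j=1}^m(1+r_j\psi_j),
$$
where the integral is taken over the original probability space and the result is
regarded as a function of the signs $r_j$. Since $|\psi_j|\le1$, the product is
nonnegative, and its mean over the signs equals one. So the operator is a
contraction in $L_1$.

It maps $f_{ij}$ to $r_ir_j/4$. In the case (i) this follows from independence and
the equalities $\E\xi_j=\E\psi_j=0$, $\E\xi_j\psi_j=1/2$. In the case (ii) it
follows because the sums $\sum_j\nu_jk_j$, $\nu_j\in\{-1,0,1\}$, are pairwise
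distinct. It remains to apply~\eqref{eq:lower-avg} to the system
$\{r_ir_j\}_{(i,j)\in\mathcal G}$.
\end{proof}

\subsection{Spaces of matrices}

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
Let $L$ be the given subspace, and let $x,y$ be independent uniform sign vectors.
By duality, transposition and~\eqref{eq:lower-avg},
$$
\E\max_{\substack{Z\in L\\ \max|Z_{ij}|\le1}}x^{\mathsf T}Zy
=\E\dist_{\ell_1}(xy^{\mathsf T},L^\perp)
\ge m^2\,d^{\avg}_{m^2-k}(\{x_iy_j\},L_1)\ge\frac k{17}.
$$
\end{proof}

\subsection{The Rademacher system}

\begin{proof}[Proof of Corollary~\ref{cor:rademacher}]
Put $x:=(r_1,\ldots,r_N)$. Suppose that $x-h$ lies in an $n$-dimensional subspace
$V\subset\R^N$ and that $\|h_i\|_1\le\eps$ for all $i$. Let $(x',h')$ be an
independent copy of $(x,h)$. Then $x\otimes x'-h\otimes h'$ lies in
$V\otimes\R^N+\R^N\otimes V$, a subspace of codimension $\delta^2N^2$.
Applying~\eqref{eq:lower-max} to the $N^2$ functions $x_ix'_j$, we get
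$$
\eps^2\ge\max\left\{\frac{\delta}{51\log(e/\delta^2)},\ \frac1{9N}\right\}.
$$
This is the required lower bound.

For the upper bound let $32\le B\le N$ and apply Lemma~\ref{lem:block} to
$\lfloor N/b\rfloor$ disjoint groups of signs. We obtain $d_n\lesssim B^{-1/2}$
whenever $\delta\le c(\log B)/B$. Put $t:=c/\delta$, $B:=\min\{N,t\log t\}$, and
conclude as in the proof of Theorem~\ref{thm:chaos}.
\end{proof}

\end{document}
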